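\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\oh}{{\mathrm o}}
\newcommand{\Oh}{{\mathrm O}}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\newcommand{\Hb}{\overline H}
\newcommand{\proof}{\noindent{\it Proof}.\ }
\newcommand{\halmos}{\hfill$\Box$\medskip}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}

\begin{center}
{\Large\bf Stability and Total Times for Jobs\\
That Force Each Other to Start Over}\\[.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A job of unbounded random size that starts over after every failure
({\em RESTART}) has a heavy-tailed total time. On a shared channel the
failures are caused by other jobs, so a delayed job makes further
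delays more likely. We study a system of at most $M$ jobs whose failure
distribution depends on the number of jobs present. When each job adds
a fixed amount to the failure rate, we find the exact stability
threshold, the growth exponent of the output on the unstable side, and
sharp asymptotics for the total time on the stable side. In
particular, we close the gap left by Jelenkovi\'c \& Tan in the
stability region of unslotted ALOHA with variable packets. Long delays
are caused either by one large job or by $M$ of them, and for $M\ge4$
the throughput can drop to zero discontinuously. The main tools are a
product estimate for a non-reversible Markov chain, valid for general
distributions, and a multiscale comparison with independent renewal
processes.
\end{abstract}

\section{Introduction}

When a resource is shared, a job often fails because of another job.
Two packets collide, or two transactions touch the same record. The
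job that failed stays in the system and tries again, and in doing so it
becomes a cause of failure for the others. One then wants to know how
long a job takes, and whether the system keeps completing jobs at a
positive rate at all.

Under RESTART, a job keeps its size $T$ from one attempt to the next.
An attempt succeeds if its failure time $U$ exceeds $T$. Let $F,G,H$ be
the distributions of $T$, $U$ and the total time. Following Sheahan
{\em et al.}~\cite{SLFA}, Asmussen {\em et al.}~\cite{A5} and
Jelenkovi\'c \& Tan~\cite{JT} determined the tail of $H$ for wide
classes of $F,G$. For instance, $\Fb(t)\sim c\e^{-\alpha t}$ and
$\Gb(t)=\e^{-rt}$ give $\Hb(x)\sim Cx^{-\alpha/r}$. Later work allows
Markov-modulated or time-inhomogeneous failures \cite{ALT,AIR}. In all
these models the failures come from outside.

Less is known when jobs interfere. Jelenkovi\'c \& Skiani~\cite{JS}
showed that restarts make processor sharing unstable, and Asmussen \&
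Glynn~\cite{AG} studied the stability of preemptive-repeat LIFO queues.
The basic example with feedback is unslotted ALOHA. Each of $M$ users
holds at most one packet. An empty user generates a packet at rate
$\lambda$ and sends it at once. If two transmissions overlap, both
stop, and each user retransmits after an exponential time with rate
$\nu$. The case of interest is $\lambda<\nu$, where a backlog increases
the interference.

Jelenkovi\'c \& Tan~\cite{JTaloha} analyzed this model under the
assumption $\log\Fb(t)\sim-\alpha t$. They placed the total time
between two power laws, with exponents $\alpha/((M-1)\nu)$ and
$\alpha/((M-1)\lambda)$. For $\lambda<\nu$ this gives positive
throughput if $\alpha>(M-1)\nu$ and zero throughput if
$\alpha<(M-1)\lambda$. To our knowledge, both the range in between and
the true exponent have remained open. Our results settle them as
follows.

\begin{Cor}\label{C:aloha}
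Consider ALOHA with $\lambda<\nu$ and $\log\Fb(t)\sim-\alpha t$. The
throughput is positive if $\alpha>\alpha_c$ and zero if
$\alpha<\alpha_c$, where
$$\alpha_c=\frac{\lambda+\nu}{2}\quad(M=2),\qquad
\alpha_c=(M-2)\nu+\lambda\quad(M\ge3).$$
If $\alpha>\alpha_c$, the steady-state total time satisfies
$\Hb(x)=x^{-\theta+\oh(1)}$ with
$$\theta=\min\left\{\frac{\alpha}{(M-1)\lambda}\,,\
1+\frac{M\bigl(2\alpha-(M-1)(\lambda+\nu)\bigr)}{2(M-1)\nu}\right\}.$$
\end{Cor}

The shortest of $M$ independent packets has decay rate $M\alpha$. One
may therefore guess that $M\alpha>(M-1)\nu$ suffices for positive
throughput when $\lambda$ is small (as we recall, this is conjectured
in \cite{JTaloha}). The guess is right for $M=2$ and wrong for every
$M\ge3$.

The corollary also shows that the loss of stability need not be
announced by the delay exponent. Take $M=10$, $\nu=1$, $\lambda=0.1$,
so that $\alpha_c=8.1$. Just above $\alpha_c$ we have
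$\theta\approx4.5$, and the total time has four finite moments. Just
below it, only about $x^{0.9}$ packets get through by time $x$
(Theorem~\ref{T:phase}). For jobs that do not interfere, stability is
lost only when the exponent has come down to 1.

The proofs rest on a count of how often large jobs meet. Let $G_k$ be
the failure distribution when $k$ jobs are present. Under a moment
condition, jobs of large sizes $t_1\ge\cdots\ge t_k$ come to wait
together at a rate per job of the order
\begin{equation}\label{key}
\frac{F(\dd t_1)\cdots F(\dd t_k)}
{\Gb_1(t_1)\cdots\Gb_{k-1}(t_{k-1})}\,.
\end{equation}
Thus a job is in effect slowed down only by the jobs larger than
itself. Section~\ref{S:main} gives the model and the main results.
Section~\ref{S:frozen} estimates how long a group of jobs stays
together, and Section~\ref{S:prod} proves (\ref{key}).
Section~\ref{S:phase} locates the stability threshold, which requires a
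different argument on the unstable side. Section~\ref{S:tail} treats
the tail of $H$, and Section~\ref{S:concl} discusses extensions and
open cases.

\section{Statement of Main Results}\label{S:main}

There are $M\ge2$ places, each holding at most one job. Job sizes are
i.i.d.\ copies of $T$, whose distribution $F$ on $(0,\infty)$ has
unbounded support. The system starts empty and proceeds in {\em steps}.
A step that begins with $k$ waiting jobs runs as follows.
\begin{enumerate}
\item There is an exponential pause with rate $\omega_k>0$.
\item With probability $a_k$ a new job arrives and is selected.
Otherwise a waiting job is selected uniformly at random.
\item Let $j$ be the number of jobs now present and $t$ the size of the
selected one. A failure time $U$ is drawn from $G_j$, and the attempt
lasts $U\wedge t$. If $U>t$, the job leaves. Otherwise it stays, and
with probability $b_j$ a further new job arrives.
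\end{enumerate}
Here $a_0=1$, $a_M=b_M=0$, and $0<a_k<1$, $0\le b_k\le1$ for $0<k<M$.
The $G_k$ are distributions on $(0,\infty)$ with unbounded support, and
$G_1$ has finite mean. More jobs mean a higher failure rate:
\begin{equation}\label{hazard}
\Gb_{k+1}(t)/\Gb_k(t)\ \mbox{ is non-increasing in }t .
\end{equation}
By lack of memory, ALOHA with $\lambda<\nu$ is exactly the case where
$G_j$ is exponential with rate $r_j=(j-1)\nu+(M-j)\lambda$ and
$$\omega_k=k\nu+(M-k)\lambda,\qquad a_k=(M-k)\lambda/\omega_k,\qquad
b_j=(M-j)\lambda/r_j .$$

Let $D(x)$ be the number of jobs completed by time $x$. The system is
{\em stable} if $D(x)/x$ tends a.s.\ to a positive constant, and {\em
unstable} if it tends a.s.\ to 0. Our first result needs no regularity
of the tails.

\begin{Th}\label{T:general}
Assume that $M=2$ or that
\begin{equation}\label{A}
\Exp\bigl[1/\Gb_{M-1}(T)\bigr]<\infty .
\end{equation}
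Let $T_{(1)}\ge\cdots\ge T_{(M)}$ be the order statistics of $M$
independent copies of $T$. The system is stable if
\begin{equation}\label{crit}
\Exp\prod_{j=1}^M\frac1{\Gb_j(T_{(j)})}<\infty\,,
\end{equation}
and unstable otherwise.
\end{Th}

The remaining results concern {\em additive interference}, meaning that
\begin{equation}\label{add}
\Gb_k(t)=\e^{-r_kt},\qquad r_k=r_1+(k-1)\delta,\qquad
\log\Fb(t)\sim-\alpha t,
\end{equation}
with $r_1,\delta,\alpha\in(0,\infty)$. Define
$$\alpha_c=\max\Bigl\{r_{M-1},\frac{r_1+r_M}2\Bigr\},\qquad
\chi_k=k\alpha-\sum_{j<k}r_j,\qquad \theta_k=\frac{\chi_k}{r_k}\,.$$

\begin{Th}\label{T:phase}
Under {\rm(\ref{add})}, the system is stable if $\alpha>\alpha_c$ and
unstable if $\alpha<\alpha_c$. Moreover, a.s.,
$$\lim_{x\to\infty}\frac{\log D(x)}{\log x}=
\begin{cases}\alpha/r_M,&\alpha<r_{M-1},\\
\theta_M,&r_{M-1}<\alpha<\alpha_c.\end{cases}$$
\end{Th}
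The second range is non-empty only for $M=2$. For $M\ge3$ the growth
exponent thus jumps from 1 to $r_{M-1}/r_M$ at $\alpha_c$. The
throughput itself can jump as well:

\begin{Cor}\label{C:jump}
Assume {\rm(\ref{add})} with $M\ge4$, $\alpha=\alpha_c$ and
$\Exp\e^{\alpha T}<\infty$ (as for an inverse Gaussian $F$). Then the
system is stable, but any increase of $r_1$ or $\delta$ makes it
unstable.
\end{Cor}

The {\em total time} of a job runs from its arrival to its departure.
In a stable system, let $\Hb(x)$ be the long-run fraction of jobs whose
total time exceeds $x$.

To describe the constants, call a job of infinite size {\em frozen}. It
is selected like any other job, but always fails. Start with $k$ frozen
jobs and no others, and run until a step ends in this state again. Let
$n_k$ be the expected number of arrivals in such a cycle and $\ell_k$
its expected duration. In particular, $\ell_M=1/\omega_M+1/r_M$.

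\begin{Th}\label{T:tail}
Assume {\rm(\ref{add})} with $\alpha>\alpha_c$, and let
$\theta=\min(\theta_1,\theta_M)$.\\
{\rm(i)} $\log\Hb(x)\sim-\theta\log x$.\\
{\rm(ii)} If $\e^{\alpha t}\Fb(t)$ is bounded away from $0$ and
$\infty$, then so is $x^\theta\Hb(x)$ for large $x$.\\
{\rm(iii)} Suppose $\Fb(t)\sim c_F\e^{-\alpha t}$ and
$\theta_1\ne\theta_M$, and let $k\in\{1,M\}$ satisfy
$\theta_k=\theta$. Then $\Hb(x)\sim C_Hx^{-\theta}$, where
$$C_H=k\,(\alpha c_F)^k\,I_k\,
\Bigl(\frac{k\ell_k}{1-a_k}\Bigr)^{\theta}\,
\prod_{j=1}^{k-1}\frac{jn_j}{1-a_j}\ \in(0,\infty),$$
$$I_k=\int_{{\mathbb R}^k}
\exp\Bigl\{-\sum_{i=1}^k\bigl(\alpha u_i+\e^{-r_ku_i}\bigr)\Bigr\}
\prod_{j=1}^{k-1}\Bigl(\sum_{i\le j}\e^{-r_ju_i}\Bigr)^{-1}\dd u .$$
\end{Th}
For $k=1$ we have $\alpha I_1=\Gamma(1+\theta)$, and the formula has
the single-job form found in \cite{A5}. For $k=M$, a long delay is
shared by $M$ jobs of nearly equal size which block one another. For
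example, two-user ALOHA with $\nu\ge2\lambda$ is of this type whenever
$\alpha>\alpha_c$. There $n_1=1$, and (iii) reads
$$\Hb(x)\sim2(\alpha c_F)^2\,\frac{\lambda+\nu}{\nu^3}\,
\Gamma\Bigl(\frac{\alpha-\lambda}{\nu}\Bigr)
\Gamma\Bigl(\frac\alpha\nu\Bigr)
\Bigl(\frac3{\nu x}\Bigr)^{(2\alpha-\lambda)/\nu}.$$
Corollary~\ref{C:aloha} follows by inserting the ALOHA rates in
Theorems~\ref{T:phase} and~\ref{T:tail}.

\section{Frozen Jobs. Lifetimes of Groups}\label{S:frozen}

Write $p_k=\Gb_k$ and $q=p_{M-1}$. By (\ref{hazard}),
$p_1\ge\cdots\ge p_M$. Positive constants $c,C$ depend only on the
model and may change from line to line. We denote jobs by their sizes,
although jobs of equal size remain distinct.

The set $A_n$ of waiting jobs after $n$ steps is a Markov chain. A step
is {\em open} if it begins with fewer than $M$ jobs, and {\em full}
otherwise. A {\em jam} is a maximal run of full steps. A {\em group} is
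a set of jobs waiting at the same time, and it {\em breaks} when the
first of them leaves. We use three simple facts throughout.
\begin{itemize}
\item If the members of a group are frozen and the same random
variables are used, the new system agrees with the old one until the
group breaks.
\item An open step brings at most two arrivals. A full step brings
none, and neither does a step in which a waiting job leaves. By Wald's
identity, the expected sum of a function $\phi\ge0$ over the arrivals
up to a stopping time is at most $2\Exp\phi(T)$ times the expected
number of open steps.
\item The step durations lie between two i.i.d.\ sequences with finite
positive means. Under (\ref{add}), these have exponential moments.
\end{itemize}
In the rest of this section we assume (\ref{A}).

\begin{Lemma}\label{L:clear}
Start with $k<M$ frozen jobs and a set $Z$ of finite jobs. The expected
number of open steps until the first $n\ge1$ at which $A_n$ contains no
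finite job is at most $C\bigl(1+\sum_{z\in Z}1/q(z)\bigr)$. In
particular, $n_k<\infty$.
\end{Lemma}
\proof
In an open step a waiting job $z$ leaves with probability at least
$c_0q(z)$, for some $c_0>0$. Choose $t_0$ with $F(t_0)>0$ and
$2\Exp[1/q(T);T>t_0]\le c_0/2$. Let $\phi$ be the sum of $1/q(z)$ over
the finite waiting jobs $z>t_0$. Jams end a.s.\ and do not increase
$\phi$. While $\phi>0$, an open step decreases $\phi$ by at least
$c_0/2$ in the mean. Hence $\phi$ reaches 0 after at most $2\phi/c_0$
open steps on average.

From a state with $\phi=0$ we finish within $M$ steps with probability
at least $c$: the finite jobs are selected one by one and succeed, or,
if there are none, a new job arrives and succeeds. After these $M$
steps $\Exp\phi\le C$, and we can try again. The mean number of tries
is at most $1/c$.\halmos

For a group $B$ with $k\ge1$ members and smallest size $s$, and a state
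$A\supseteq B$, put
$$w(B)=\frac1{p_k(s)},\qquad
\Delta(B,A)=1+\sum_{z\in A\setminus B}\frac1{q(z\wedge s)}\,.$$
For $k<M$, let $h(B,A)$ be the expected number of open steps until $B$
breaks, starting from $A$. Put $w(\emptyset)=1$, and let
$h(\emptyset,A)$ count the open steps until the system is empty.

\begin{Lemma}\label{L:life}
For $B\subseteq A$ with $|B|<M$,
\begin{equation}\label{hfine}
h(B,A)\le C\sum_{B\subseteq B'\subseteq A,\ |B'|<M}w(B').
\end{equation}
If $B\ne\emptyset$, the expected number of open steps until $B$ breaks
or the state equals $B$ is at most $C\Delta(B,A)$, and
\begin{equation}\label{hcrude}
h(B,A)\le Cw(B)+C\Delta(B,A).
\end{equation}
\end{Lemma}
\proof
First wait until $B$ breaks or all of $A\setminus B$ has left. If
$|B|=M-1$, this takes no open steps, and we put $h_1=0$. Otherwise it
takes at most $h_1=\sum_{z\in A\setminus B}h(B+z,A)$ open steps on
average. The jobs arriving meanwhile have an expected sum of $1/q$ of
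at most $Ch_1$. By Lemma~\ref{L:clear} with $B$ frozen, the state $B$
is reached, or $B$ breaks, after at most $C(1+h_1)$ further open steps
on average.

If $B\neq\emptyset$, a step from the state $B$ breaks the group with
probability at least $c/w(B)$. The mean number of visits to this state
is therefore at most $Cw(B)$. By Lemma~\ref{L:clear}, each excursion
from it has at most $C$ open steps on average. Thus
$h(B,A)\le Cw(B)+Ch_1$, and (\ref{hfine}) follows by downward induction
on $|B|$. If $B'\supsetneq B\ne\emptyset$ and $|B'|<M$, then
$w(B')\le1/q(\min B')\le\Delta(B,A)$. So $h_1\le C\Delta(B,A)$, which
gives the other claims.\halmos

Let $\beta(B)$ be the probability that, starting from the state $B$,
the group breaks before the chain returns to $B$. Let $m(B,A)$ be the
expected number of arrivals until $B$ breaks, starting from $A$.

\begin{Lemma}\label{L:break}
Let $1\le k=|B|<M$. Then $c\le\beta(B)w(B)\le C$ and
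$$|m(B,A)-m(B,B)|\le C\Delta(B,A).$$
If $p_{k+1}(t)/p_k(t)\to0$ as $t\to\infty$, then as
$s=\min B\to\infty$,
\begin{equation}\label{beta}
\beta(B)\sim\frac{1-a_k}k\sum_{t\in B}p_k(t),\qquad
m(B,B)\sim\frac{n_k}{\beta(B)}\,.
\end{equation}
\end{Lemma}
\proof
An open step from a state larger than $B$ breaks $B$ with probability
at most $p_{k+1}(s)$. A jam containing $z\notin B$ does so with
probability at most $k\psi_s(z)$, where
$$\psi_s(z)=\min\{1,p_M(s)/p_M(z)\}\le p_k(s)/p_k(z)\le p_k(s)/q(z).$$
The first inequality follows from (\ref{hazard}) if $z\le s$ and is
trivial otherwise.

Start from $B\cup Z$ and run until the next visit to $B$. Every jam,
except an initial one, contains a job that has just arrived. By
Lemma~\ref{L:clear}, the probability of a break of one of these two
kinds is at most
\begin{equation}\label{miss}
C\Bigl(1+\sum_{z\in Z}\frac1{q(z)}\Bigr)
\bigl(p_{k+1}(s)+\Exp\psi_s(T)\bigr)+k\sum_{z\in Z}\psi_s(z).
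\end{equation}
For $Z=\emptyset$ this is $\Oh(p_k(s))$. If $p_{k+1}/p_k\to0$, it is
$\oh(p_k(s))$ by dominated convergence. The first step from $B$
contributes exactly $k^{-1}(1-a_k)\sum_{t\in B}p_k(t)$, so the claims
about $\beta$ follow. Further, $\beta(B)m(B,B)$ is the expected number
of arrivals in one excursion from $B$, stopped at a break. It is at
most $n_k$ and tends to $n_k$ by the coupling with frozen jobs.

For $Z=A\setminus B\ne\emptyset$, the probability of breaking before
reaching $B$ is at most $Cp_k(s)\Delta(B,A)$. This follows from
(\ref{miss}) if all $z\le s$. Otherwise it is trivial, because then
$p_k(s)\Delta(B,A)\ge1$. Multiplying by $m(B,B)\le C/p_k(s)$, and
bounding the arrivals before $B$ is reached by Lemma~\ref{L:life},
gives the estimate for $m(B,A)$.\halmos

\section{Proof of Theorem \ref{T:general}}\label{S:prod}

Let $\tau=\min\{n\ge1:A_n=\emptyset\}$. The first $\tau$ steps form a
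{\em cycle}, whose duration we call $\Theta$. For
$B=\{t_1\ge\cdots\ge t_k\}$ put
$$W(B)=\prod_{j=1}^k\frac1{p_j(t_j)},\qquad W(\emptyset)=1 .$$
Then $W(B)/w(B)=W(B-t_k)$, and $W$ increases when a job is added or
enlarged. By (\ref{hazard}), $p_i(t)p_j(t')\ge p_i(t')p_j(t)$ for $i<j$
and $t\ge t'$. So the decreasing arrangement minimizes the product, and
\begin{equation}\label{sub}
W(B'+z)\le W(B')/p_k(z)\qquad\mbox{if }|B'|=k-1 .
\end{equation}

Consider the ordered $k$-tuples of distinct jobs which form a group at
some time in a cycle. Let $\pi_k$ be the density, with respect to
$F^{\otimes k}$, of the mean measure of their sizes. It is symmetric,
so we write $\pi_k(B)$. Statements about densities are meant almost
everywhere. The precise form of (\ref{key}) is:

\begin{Lemma}\label{L:prod}
Assume {\rm(\ref{A})} and let $1\le k\le M$. Then
$\pi_k(B)\le CW(B)/w(B)$, and $\pi_k(B)\ge cW(B)/w(B)$ if $\min B$ is
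large enough. If $p_{j+1}/p_j\to0$ for all $j<M$, then as
$\min B\to\infty$,
\begin{equation}\label{sharp}
\pi_k(B)\sim n_0\sum_\sigma\prod_{j=1}^{k-1}
\frac{jn_j}{(1-a_j)\sum_{i\le j}p_j(t_{\sigma(i)})}\,,
\end{equation}
where $\sigma$ runs over the permutations of $1,\ldots,k$.
\end{Lemma}
\proof
{\em Upper bound.} For $k<M$, define $\rho_k$ like $\pi_k$, but count
each tuple once for every open step at whose start it is waiting. Let
$\rho_0$ be the mean number of open steps in a cycle, which is finite
by Lemma~\ref{L:clear}. A group is born in an open step, by the arrival
of one or two of its members. Hence
\begin{equation}\label{birth}
\pi_k(B)\le2\sum_i\rho_{k-1}(B-t_i)+2\sum_{i<j}\rho_{k-2}(B-t_i-t_j).
\end{equation}
It therefore suffices to prove $\rho_k\le CW$ for $k<M$. Assume this
for smaller indices, so that the right side of (\ref{birth}) is at most
$CW(B)/w(B)$.

For the moment, restrict all counts at level $k$ to the first $N$
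steps. These steps use at most $2N$ i.i.d.\ sizes, so
$\Lambda=\mathop{\rm ess\,sup}\rho_k/W$ is finite. Let $d_k$ be the
density obtained by counting each birth with weight $\Delta(B,A)$,
where $A$ is the state just after the birth. By (\ref{hcrude}),
$$\rho_k(B)\le Cw(B)\pi_k(B)+Cd_k(B)\le CW(B)+Cd_k(B).$$

The term 1 in $\Delta$, and the terms from jobs $z$ which arrive in the
birth step, contribute at most $CW(B)/w(B)$ to $d_k(B)$. With $s=t_k$,
the jobs $z$ which were already waiting contribute at most
$$2\int\Bigl[\sum_i\rho_k(B-t_i+z)+
\sum_{i<j}\rho_{k-1}(B-t_i-t_j+z)\Bigr]\frac{F(\dd z)}{q(z\wedge s)}\,.$$
The bracket is at most $C(1+\Lambda)W(B-t_k+z)$. By (\ref{sub}),
\begin{equation}\label{err}
\frac{d_k(B)}{W(B)}\le\frac C{w(B)}+C(1+\Lambda)\varepsilon(s),\qquad
\varepsilon(s)=\int\frac{p_k(s)\,F(\dd z)}{p_k(z)q(z\wedge s)}\,.
\end{equation}
The integrand is at most $1/q(z)$. This is clear for $z\le s$, and for
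$z>s$ it holds because $p_k/q$ is non-decreasing. Dominated convergence
gives $\varepsilon(s)\to0$.

Thus there is an $s_0$, independent of $N$, such that
$\rho_k/W\le C+\Lambda/2$ when $s>s_0$. When $s\le s_0$, we have
$h(B,A)\le C/q(s_0)$ and so $\rho_k/W\le C/q(s_0)$. Hence $\Lambda$ is
bounded uniformly in $N$. Letting $N\to\infty$ completes the induction.
It also shows that $d_k(B)=\oh(W(B))$ as $s\to\infty$.

{\em Lower bound.} Let $v_k(B)$ be the density of the mean number of
visits to the exact state $B$ in a cycle, with $v_0=1$. Suppose
$p_1(s)\le1/2$. From $B-t_k$, a job with size in $\dd t_k$ arrives and
fails with probability at least $cF(\dd t_k)$. If a second job arrives
in that step, it leaves in the next step with probability at least $c$.
So $\pi_k(B)\ge cv_{k-1}(B-t_k)$, and for $k<M$,
$$v_k(B)\ge cv_{k-1}(B-t_k)/\beta(B)\ge cv_{k-1}(B-t_k)w(B).$$
Now use induction.

{\em Asymptotics.} Define $\hat\rho_k$ like $\rho_k$, but weight each
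step by its number of arrivals. Thus $\hat\rho_0=n_0$. By
Lemma~\ref{L:break},
$$\hat\rho_k(B)=\pi_k(B)m(B,B)+\Oh(d_k(B))\sim\pi_k(B)n_k/\beta(B),$$
since the main term is of the order $W(B)$. An arriving job of size $t$
fails to stay with probability at most $p_1(t)\to0$. Births by two
arrivals contribute at most $CW(B-t_k-t_{k-1})=\oh(W(B)/w(B))$.
Therefore $\pi_k(B)\sim\sum_i\hat\rho_{k-1}(B-t_i)$. These two
relations and (\ref{beta}) give (\ref{sharp}) by induction.\halmos

\noindent{\em Proof of Theorem} \ref{T:general}.
Assume (\ref{A}). A cycle is then a.s.\ finite and completes $n_0$ jobs
on average. So $D(x)/x\to n_0/\Exp\Theta$, and $\Exp\Theta$ is finite
exactly when $\Exp\tau$ is. A jam in the state $B$ lasts
$M/\sum_{t\in B}p_M(t)$ steps on average, which lies between $w(B)$ and
$Mw(B)$. Since $\rho_0<\infty$, it follows that $\Exp\tau<\infty$ if
and only if $\int\pi_Mw\,\dd F^{\otimes M}<\infty$. By (\ref{A}), $W$
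is integrable over any set on which $\min B$ is bounded.
Lemma~\ref{L:prod} now shows that the condition is equivalent to
(\ref{crit}).

If $M=2$ and (\ref{A}) fails, then (\ref{crit}) fails too. The numbers
of attempts made by the successive jobs in one place dominate an
i.i.d.\ sequence with mean $\Exp[1/p_1(T)]=\infty$. By the strong law,
the system is unstable.\halmos

\section{Proofs: The Stability Threshold}\label{S:phase}

From now on we assume (\ref{add}). Put
$S_k=\sum_{j\le k}(\alpha-r_j)$, so that
$\chi_k=S_k+r_k=\alpha+S_{k-1}$. Splitting into unit cubes and summing
by parts shows that
\begin{equation}\label{cone}
\int_{t_1\ge\cdots\ge t_k}\e^{\sum\mu_it_i}\,\dd F^{\otimes k}<\infty
\quad\mbox{if}\quad\sum_{i\le j}(\alpha-\mu_i)>0\ \mbox{ for all }j\le k.
\end{equation}

\noindent{\em Proof of Theorem} \ref{T:phase} {\em for}
$\alpha\ge r_{M-1}$.
If $\alpha>\alpha_c$, then (\ref{A}) holds and $S_1,\ldots,S_M>0$. By
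(\ref{cone}) and Theorem~\ref{T:general}, the system is stable. If
$r_{M-1}\le\alpha<\alpha_c$, then $M=2$. The expectation in
(\ref{crit}) is at least $\Fb(y)^2\e^{(r_1+r_2)y}\to\infty$, so the
system is unstable.

For the growth exponent, let $M=2$ and $r_1<\alpha<\alpha_c$, so that
$\theta_2<1$. For $0<\mu<\theta_2$, subadditivity, Jensen's inequality
and (\ref{cone}) give
$$\Exp\tau^\mu\le\rho_0+C\int\pi_2w^\mu\,\dd F^{\otimes2}<\infty .$$
Conversely, a cycle reaches a state $\{t\}$ with $t>y$ with probability
at least $c\Fb(y)$. An excursion from that state begins a jam with both
sizes above $y$ with probability at least $c\Fb(y)$. It loses the job
$t$ with probability at most $C\e^{-r_1y}$. So a cycle contains such a
jam with probability at least $c\Fb(y)^2\e^{r_1y}$. Taking
$\e^{r_2y}=x$ gives $\Prob(\tau>x)\ge x^{-\theta_2-\oh(1)}$. By the
strong law for $\tau^\mu$ and the Borel--Cantelli lemma, $n$ cycles
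a.s.\ take $n^{1/\theta_2+\oh(1)}$ steps. They complete
$(n_0+\oh(1))n$ jobs.\halmos

\noindent{\em Proof of Corollary} \ref{C:jump}.
Here $\alpha=r_{M-1}$, so (\ref{A}) holds and $S_1,\ldots,S_{M-1}>0$.
Also $S_M=\delta\bigl((M-1)(M-2)/2-1\bigr)>0$. Stability follows from
(\ref{cone}) and Theorem~\ref{T:general}. The last claim is the case
$\alpha<r_{M-1}$ of Theorem~\ref{T:phase}, which we prove next.\halmos

Let $\alpha<r_{M-1}$, and put $\kappa=\alpha/r_M<1$ and
$\zeta_i=\bigl(1-i(1-\kappa)\bigr)^+$. Since $r_M-\alpha>\delta$,
\begin{equation}\label{irrel}
r_M\zeta_i<r_{M-i},\qquad 1\le i<M .
\end{equation}
The number $\zeta_i$ is the classical exponent for the intersection of
$i$ independent renewal processes with index $\kappa$ (see \cite{AB}
for $i=2$). We show that it also governs how often $i$ places are
vacant together. By (\ref{irrel}), this is too seldom to help a large
job.

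Introduce a {\em jam clock}, on which full steps take independent
exponential times with rate $M$ and open steps take no time. During a
jam, each job $t$ then leaves at rate $\e^{-r_Mt}$. Equivalently, each
job has an independent exponential {\em nominal life} with mean
$\e^{r_Mt}$. It leaves when this is used up, unless it leaves {\em
early}, that is, in an open step. In that case we call the unused part
its {\em loss}. Given an early departure, the loss is again exponential
with mean $\e^{r_Mt}$.

Let $L$ be the nominal life of a new job and ${\cal U}$ its renewal
function, including the renewal at 0. We need two facts. First,
${\cal U}(x)$ lies between $x/\Exp(L\wedge x)$ and twice this value
(Erickson~\cite{Er}). Hence ${\cal U}(x)=x^{\kappa+\oh(1)}$. Second,
${\cal U}$ is concave (cf.\ Brown~\cite{Br}). Indeed, the size of the
current job in this renewal process is a Markov process, reversible
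with respect to $F(\dd t)/p_M(t)$. If $P_x$ is its semigroup, the
renewal density is $\langle p_M,P_xp_M\rangle$, which is non-increasing
by the spectral theorem.

Consider a system with $M-l$ frozen jobs and $l$ {\em free} places.
Count the steps which begin with at least $i$ vacant places, at clock
times in $[0,u]$. Let $Q_{l,i}(u)$ be the supremum of the mean count
over all initial states.

\begin{Lemma}\label{L:vac}
If $\alpha<r_{M-1}$, then $Q_{l,i}(u)\le u^{\zeta_i+\oh(1)}$ as
$u\to\infty$, for $1\le i\le l\le M$.
\end{Lemma}
\proof
From any state, the system fills up within $M$ steps with probability
at least $c$. Hence $Q_{l,i}(u)\le C(1+u)$. We use induction on $l$.

{\em Early departures.} While a job of finite size $t$ waits, the
system agrees with the one in which this job is frozen. That system has
$l-1$ free places and is independent of the job's nominal life $L_t$.
Given the past at the job's arrival, its probability of leaving early
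is therefore at most
\begin{equation}\label{early}
\e^{-r_1t}+\sum_{i=1}^{l-1}\e^{-r_{M-i}t}\,\Exp Q_{l-1,i}(L_t)
\le C\e^{-\eta t}
\end{equation}
for some $\eta\in(0,r_M-\alpha)$. Here we used the induction hypothesis
and (\ref{irrel}); for $l=1$ the sum is empty. The same bound holds for
jobs present initially. Put $\kappa'=\kappa+\eta/(2r_M)<1$, fix
$a\in(\kappa/\kappa',1)$, and let $v=u^a$.

{\em Independent renewal processes.} Give each free place its own
i.i.d.\ sequence of sizes and nominal lives. An arriving job takes the
first vacant place and the next unused element of its sequence. Let
${\cal R}_j$ be the set of partial sums of the nominal lives at place
$j$, beginning with that of the initial job, or with 0 if there is
none. The ${\cal R}_j$ are independent delayed renewal processes.

Let $\sigma$ be the end of the first step after which the total loss
exceeds $v$. It is a stopping time if each loss is revealed when its
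job leaves. The clock runs only when every place is occupied.
Consequently, if place $j$ is vacant at clock time $s$ before $\sigma$,
then ${\cal R}_j$ meets $[s,s+v]$.

For the same reason, the mean number of arrivals up to $\sigma$ and
clock time $u$ is at most $l\,{\cal U}(2u)$. By (\ref{early}), the loss
of an arrival, truncated at $v$, has conditional mean at most
$$C\Exp\bigl[\e^{-\eta T}(v\wedge\e^{r_MT})\bigr]
\le Cv^{1-\kappa'}\Exp\e^{(\alpha-\eta/2)T}\le Cv^{1-\kappa'}.$$
For an initial job the bound is $Cv^{1-\eta/r_M}$. By Markov's
inequality, the probability that $\sigma$ occurs by clock time $u$ is
at most
\begin{equation}\label{fail}
C{\cal U}(2u)v^{-\kappa'}+Cv^{-\eta/r_M}\ \to\ 0 .
\end{equation}

{\em Recursion over scales.} For $v\le s\le u$, concavity shows that an
undelayed renewal process meets $[s,s+2v]$ with probability at most
$$\frac{{\cal U}(s+3v)-{\cal U}(s)}{{\cal U}(v)}
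\le\frac{3v\,{\cal U}(s)}{s\,{\cal U}(v)}
\le(v/s)^{1-\kappa}u^{\oh(1)}.$$
Let $g_{j,n}$ be the probability, given the delays, that ${\cal R}_j$
meets $[nv,(n+2)v]$. Whatever the delays,
$$\sum_{0\le n\le u/v}g_{j,n}^{\,i}\le
4+u^{\oh(1)}\sum_{1\le n\le u/v}n^{-i(1-\kappa)}
\le(u/v)^{\zeta_i}u^{\oh(1)}.$$
By independence and H\"older's inequality, a bound of the same form
holds for the mean number of windows $[nv,(n+1)v)$, $n\le u/v$, in
which a step with at least $i$ vacancies begins before $\sigma$. Apply
the strong Markov property at the first such step in each window, and
at $\sigma$. With (\ref{fail}) we get, for large $u$,
$$Q_{l,i}(u)\le u^{(1-a)\zeta_i+\oh(1)}Q_{l,i}(u^a)+\tfrac12Q_{l,i}(u).$$
Thus the finite number $z=\limsup\log Q_{l,i}(u)/\log u$ satisfies
$z\le(1-a)\zeta_i+az$, that is, $z\le\zeta_i$.\halmos

\noindent{\em Proof of Theorem} \ref{T:phase} {\em for}
$\alpha<r_{M-1}$.
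Use Lemma~\ref{L:vac} with $l=M$, $i=1$, and apply Markov's inequality
and the Borel--Cantelli lemma along $u=2^n$. Almost surely there are at
most $u^{\kappa+\oh(1)}$ open steps, and hence completions, by clock
time $u$. On the other hand, no job outlasts its nominal life, and
$\Exp L^\mu<\infty$ for $0<\mu<\kappa$. By subadditivity and the strong
law for $L^\mu$, one place alone completes at least $u^{\kappa-\oh(1)}$
jobs. Finally, the number of steps by clock time $u$ is $(M+\oh(1))u$,
so real time and clock time are a.s.\ of the same order.\halmos

\section{Proofs: Tail Asymptotics}\label{S:tail}

Let $\alpha>\alpha_c$. Then $r_M<2\alpha$, $S_M>0$,
$0=S_0<\cdots<S_{M-1}$ and $\chi_1<\cdots<\chi_M$. Also $\theta>1$. The
sequence $\chi_k-\theta r_k$ is strictly concave and is non-negative at
$k=1,M$. Hence $\theta_k>\theta$ for $1<k<M$.

The upper bounds below use only $\Fb(t)\le C\e^{-\alpha t}$, which we
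assume. For part (i) of Theorem~\ref{T:tail} they are applied with a
slightly smaller $\alpha$. This suffices because $\theta$ is continuous
in $\alpha$.

Let $Y_k(A)$ be the $k$th largest size in $A$, or 0 if $|A|<k$.
Integrating the upper bound in Lemma~\ref{L:prod} gives
\begin{equation}\label{reach}
\Prob\Bigl(\max_{n<\tau}Y_k(A_n)>y\Bigr)\le C\e^{-\chi_ky}.
\end{equation}

\begin{Lemma}\label{L:empty}
There are $\theta'>\theta_M$ and a function $V'\ge0$ such that
$\Exp\max_{n<\tau}V'(A_n)^{\theta'}<\infty$ and, for every non-empty
initial state $A$,
$$\Exp_A\tau\le V(A):=C\sum_{k=1}^M\e^{r_kY_k(A)}+V'(A).$$
If $\theta_1<\theta_M$, then $V'$ is bounded on states with one job.
\end{Lemma}
\proof
Choose $s_*\in(0,S_M)$ close to $S_M$ and different from all $S_j$. Put
$\gamma_k=(S_k-s_*)^+$ for $k<M$. Since $S_{M-1}-S_M=r_M-\alpha<\alpha$,
we may assume $\gamma_k<\alpha$. If $\theta_1<\theta_M$, then
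$S_1=(\theta_1-1)r_1<(\theta_M-1)r_M=S_M$, and we may assume
$\gamma_1=0$. Define
$$V'=C\sum_{1\le k\le j<M,\ \gamma_k>0}\e^{\gamma_kY_k+r_jY_j}.$$
The last claim is then clear.

Start from $A$. Let $J_k$ be the expected sum of
$\e^{\gamma_kY_k(A_n)}$ over $n<\tau\wedge N$ with $|A_n|<M$. It is
finite because $\gamma_k<\alpha$. Let $J_0$ be the expected number of
such $n$. If $\gamma_k=0$, then
$J_k=J_0\le C\sum_{j<M}\e^{r_jY_j(A)}$ by (\ref{hfine}).

Suppose $\gamma_k>0$. Then $J_k$ is at most $J_0$ plus the expected sum
of $\e^{\gamma_k\min B}h(B,\cdot)$ over the $k$-groups $B$ which are
present initially or born later. By (\ref{hfine}), the initial groups
contribute at most $CV'(A)$.

Now consider an open step from a state with order statistics $Y_j$,
where $Y_0=\infty$. Let $T,T'$ be the possible new sizes. A group
containing both contributes at most
$C\Exp\e^{(\gamma_k+r_{M-1})(T\wedge T')}<\infty$. If $T$ is the only
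new member of $B$, then $\min B\le T\wedge Y_{k-1}$. In that case
$z\wedge\min B\le T\wedge Y_k$ for every old job $z\notin B$, while the
term $z=T'$ in $\Delta$ has a bounded mean contribution. By
(\ref{hcrude}), the step contributes at most
$$C+C\Exp\e^{(\gamma_k+r_k)(T\wedge Y_{k-1})}
+C\Exp\e^{\gamma_kT+r_{M-1}(T\wedge Y_k)}.$$
Since $\gamma_k+r_k-\alpha=S_{k-1}-s_*\ne0$, the second term is at most
$C\e^{\gamma_{k-1}Y_{k-1}}$, read as $C$ when $k=1$. For the third
term, note that
$$\gamma_k(T-y)+r_{M-1}(T\wedge y)\le\max(\gamma_k,r_{M-1})\,T .$$
By dominated convergence that term is $\oh(\e^{\gamma_kY_k})$ as
$Y_k\to\infty$, and so is at most $C+\frac12\e^{\gamma_kY_k}$.
Altogether,
$$J_k\le CV'(A)+CJ_{k-1}+\tfrac12J_k .$$

In the same way, the jam that may follow an open step has mean length
at most
$$C\Exp\e^{r_M(T\wedge T')}+C\Exp\e^{r_M(T\wedge Y_{M-1})}
\le C\e^{\gamma_{M-1}Y_{M-1}}.$$
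Hence $\Exp_A(\tau\wedge N)\le M\e^{r_MY_M(A)}+CJ_{M-1}$. Let
$N\to\infty$ and enlarge the constants to get $\Exp_A\tau\le V(A)$.

It remains to check the moment of the term $(k,j)$ of $V'$. With fewer
than $j$ jobs waiting, this term is 1 or is bounded by the term
$(k,k)$. Otherwise it is a function of a $j$-group, and we bound its
maximum by the sum over all $j$-groups of the cycle. By
Lemma~\ref{L:prod} and (\ref{cone}), it suffices that
$$S_i>\theta'\gamma_k\quad(k\le i<j),\qquad
\chi_j>\theta'(\gamma_k+r_j).$$
Since $\gamma_k\le S_i-s_*$ for $k\le i\le j$, each condition follows
from one of the form $y>\theta'(y-s_*)$, with $y=S_i$ or $y=\chi_j$. In
both cases $y<\chi_M$, and
$$y-\theta_M(y-S_M)=(\theta_M-1)(\chi_M-y)>0 .$$
So the conditions hold when $s_*$ is close enough to $S_M$ and
$\theta'$ to $\theta_M$.\halmos

\noindent{\em Proof of Theorem} \ref{T:tail}(i), (ii).
Let $V^*=\max_{n<\tau}V(A_n)$. By (\ref{reach}) and
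Lemma~\ref{L:empty}, $\Prob(V^*>x)\le Cx^{-\theta}$. For integer $x$,
the Markov property at step $x$ gives the good-$\lambda$ inequality
$$\Prob(\tau>2x)\le\Prob(V^*>\eta x)+\eta\Prob(\tau>x).$$
Iterating with a fixed $\eta<2^{-\theta}$, and using the exponential
moments of the step durations, we get
\begin{equation}\label{cycle}
\Prob(\tau>x)+\Prob(\Theta>x)\le Cx^{-\theta}.
\end{equation}
Let $K(x)$ be the number of jobs in a cycle with total time above $x$.
Then $\Hb(x)=\Exp K(x)/n_0$ and $K(x)\le(M\Theta/x)I(\Theta>x)$. Since
$\theta>1$, this gives $\Hb(x)\le Cx^{-\theta}$.

A job with $\e^{r_1t}>x$ has total time above $x$ with probability at
least $c$. So $\Hb(x)\ge c\Fb(r_1^{-1}\log x)$. Likewise, a jam with
all sizes above $y=r_M^{-1}\log x$ lasts longer than $x$ with
probability at least $c$. It then ends with the departure of a job
counted in $K(x)$. By Lemma~\ref{L:prod},
$\Hb(x)\ge c\Fb(y)^M\e^{(r_1+\cdots+r_{M-1})y}$. These two lower bounds
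have exponents $\theta_1$ and $\theta_M$.\halmos

\noindent{\em Proof of Theorem} \ref{T:tail}(iii).
The integral $I_k$ is finite because its product is at most
$\prod_{j<k}\e^{r_ju_j}$. If $k=1$, we must also check that
$\ell_1<\infty$. By Lemmas~\ref{L:break} and~\ref{L:empty}, an
excursion from $\{t\}$, stopped at a break, has at most
$\beta(\{t\})\Exp_{\{t\}}\tau\le C$ steps on average. Now let
$t\to\infty$.

Fix $\eta>0$ and $\epsilon\in(0,1/2)$. Call a $k$-group {\em large} if
$\e^{r_k\min B}>\eta x$. Let $\xi_B$ be the time from the end of its
birth step until it breaks. Let $K_\eta(x')$ be the number of large
groups in a cycle with $\xi_B>x'$.

{\em The life of a large group.} Couple with the system in which $B$ is
frozen. From the state $B$, the group breaks in a cycle of that system
whose index is geometric with parameter $\beta(B)$. For $k=M$, the
formula for $\beta(B)$ in (\ref{beta}) is exact. By the strong law,
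$\beta(B)\xi_B/\ell_k$ tends in distribution to a standard exponential
variable as $\min B\to\infty$.

For $k=1$ there is also an initial period before the state $B$ is
reached. The other jobs present at the birth are governed by a finite
measure which does not depend on the new size $t$, apart from a factor
between $1-p_1(t)$ and 1. By Lemma~\ref{L:clear}, the initial period is
therefore tight and does not affect the limit.

Substitute $t_i=y+u_i$, where $\e^{r_ky}=(1-a_k)x/(k\ell_k)$. Then
$\Prob(\xi_B>x)\to\exp\{-\sum_i\e^{-r_ku_i}\}$, locally uniformly in
$u$. On each half-line $(u_0,\infty)$, the measure
$\e^{\alpha y}F(y+\dd u)$ converges weakly to
$\alpha c_F\e^{-\alpha u}\dd u$, with tails bounded by
$C\e^{-\alpha u}$. The upper bound in Lemma~\ref{L:prod} gives uniform
integrability. Using (\ref{sharp}), and dividing by $k!$ to pass from
tuples to groups, we obtain
\begin{equation}\label{count}
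\lim_{\eta\downarrow0}\lim_{x\to\infty}x^\theta\,k\,\Exp K_\eta(bx)
=n_0C_Hb^{-\theta}
\end{equation}
for $b=1$, and in the same way for every $b>0$.

For $k=1$, the longest of $n$ frozen cycles is $\oh(n)$ a.s., since
$\ell_1<\infty$. So the same computation shows that the following event
has probability $\oh(x^{-\theta})$: during the life of some large job,
a time longer than $\epsilon x$ passes without a step ending with that
job alone.

{\em The rest of the cycle.} Let $\sigma$ be the first $n<\tau$ at
which $A_n$ contains a large group. Let $B_*$ be such a group, and let
$\sigma'$ be the first $n>\sigma$ with $B_*\not\subseteq A_n$. Put
$\sigma=\sigma'=\tau$ if there is no large group. Except for
$C\e^{r_kY_k}$, every term of $V$ has a cycle maximum with tail
$\oh(x^{-\theta})$. The Markov property at step
$\lfloor\epsilon x\rfloor$ and (\ref{cycle}) thus give
$$\Prob(\sigma>2\epsilon x)\le
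\bigl(C\eta\epsilon^{-1-\theta}+\oh(1)\bigr)x^{-\theta}.$$

Let $0<\eta'<\eta$. Outside an event of probability $\oh(x^{-\theta})$,
we have $\e^{r_kY_k(A_{\sigma'})}\le\eta'x$. For $k=M$ this holds
because $Y_M(A_{\sigma'})=0$. For $k=1$, two jobs above
$r_1^{-1}\log(\eta'x)$ would otherwise have waited together, and
(\ref{reach}) applies with $\chi_2>\chi_1$. Hence
$$\Prob(\tau-\sigma'>\epsilon x)\le
C\eta'\epsilon^{-1}\Prob(\sigma<\tau)+\oh(x^{-\theta}).$$
Since $\Prob(\sigma<\tau)=\Oh(x^{-\theta})$ and $\eta'$ is arbitrary,
the left side is $\oh(x^{-\theta})$.

Apply these bounds with a small multiple of $\epsilon$, and convert
steps to time. We obtain an event ${\cal E}$ with
$\limsup_xx^\theta\Prob({\cal E})\le C_\epsilon\eta$, outside which two
things hold. The part of the cycle not covered by the life of $B_*$
lasts at most $\epsilon x$, and every job not in $B_*$ has total time
at most $2\epsilon x$. Outside ${\cal E}$, therefore,
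$$kK_\eta(x)\le K(x)\le kK_\eta((1-\epsilon)x).$$
All three quantities are always at most $C\Theta/x$. By (\ref{cycle}),
for any $R>1$,
$$\Exp[\Theta/x;{\cal E}]\le R\,\Prob({\cal E})+CR^{1-\theta}x^{-\theta}.$$
Take expectations, multiply by $x^\theta$, and let $x\to\infty$,
$\eta\downarrow0$, $R\to\infty$ and $\epsilon\downarrow0$, in this
order. By (\ref{count}), $x^\theta\Exp K(x)\to n_0C_H$.\halmos

\section{Concluding Remarks}\label{S:concl}

\noindent{\bf A)} Theorem~\ref{T:phase} does not require exponential
failure times. Suppose that $\Gb_k=\Gb^{\,r_k}$ for a continuous $G$
with $0<\Gb(t)<1$ for all $t>0$, that $G_1$ has finite mean, and that
$\log\Fb\sim\alpha\log\Gb$. Replacing each size $t$ by $-\log\Gb(t)$
turns the chain $A_n$ into the one studied above, and time remains
comparable to the number of steps. This covers Weibull and Pareto
failure times.

\medskip
\noindent{\bf B)} On the unstable side, additivity was used only
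through (\ref{irrel}). When $\alpha<r_{M-1}$, that inequality holds for
every increasing convex sequence of positive rates. For all such
sequences the stability threshold is therefore
$\max\{r_{M-1},(r_1+\cdots+r_M)/M\}$.

\medskip
\noindent{\bf C)} For ALOHA with $\lambda\ge\nu$, a backlog does not
increase the interference, and the effects found here disappear. Every
attempt succeeds with probability at most $\e^{-(M-1)\nu t}$. This
value is attained when the system is full, and from any state the
system fills up within $M$ steps with probability at least $c$. The
threshold is then $(M-1)\nu$, cf.\ \cite{JTaloha}. For $M\ge3$,
reducing $\lambda$ from $\nu$ towards 0 thus lowers the threshold by no
more than removing a single user does.

\medskip
\noindent{\bf D)} Some boundary cases remain open. We have not decided
stability for $M\ge3$ when $\alpha=r_{M-1}$ and
$\Exp\e^{\alpha T}=\infty$, which includes exponential sizes exactly at
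the threshold. When $\theta_1=\theta_M$, we have the order of $\Hb$ but
not the constant. We have also not treated users with different
parameters.

\end{document}
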